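\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euT}{\mathfrak T}
\newcommand{\eub}{\mathfrak b}
\newcommand{\caH}{\mathcal H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Ramified extensions of degree $p^n$]{Artin-Schreier equations for
ramified extensions of degree $p^n$ and their Hopf-Galois module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S15, Secondary 11R33, 16T05}
\keywords{Artin-Schreier equation, primitive extension, scaffold}

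\begin{abstract}
Elder proved that a ramified extension of degree $p$ of a local field of
residue characteristic $p$ is generated either by a root of a prime element
or by a root of $x^p-\alpha x-\beta$. We extend this to all totally ramified
separable extensions of degree $p^n$ with one ramification number, and hence
to all wildly ramified primitive extensions, using nested Artin-Schreier
polynomials. In characteristic $0$, for $p\geq5$ and $n\geq2$, we show that
the nesting cannot always be removed. We locate the ramification threshold
at which this happens, with the exact constant when $n<p$. We also determine
which of these extensions carry a scaffold for their natural Hopf-Galois
structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a local field with finite residue field of characteristic $p$ and
normalized valuation $v$. Put $e=v(p)$, so that $e=\infty$ in $\chr(K)=p$.
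A separable, totally ramified extension $L/K$ of degree $q=p^n>1$ has
\emph{one ramification number} $\ell$ if $v_L(\pi-\pi')=\ell+1$ for all
distinct conjugates $\pi,\pi'$ of a prime element of $L$. Extending the
terminology of \cite{elder}, we call such an extension \emph{typical} unless
$L=K(\sqrt[p]{\pi_K})$ for a prime element $\pi_K$. With that exception, every
wildly ramified \emph{primitive} extension (one without intermediate fields)
is typical. So every finite separable extension of $K$ is a tower of tame,
radical and typical steps. We consider, for all $n$, the two questions that
Elder \cite{elder} considered for $n=1$.

The first asks for a defining polynomial that displays the ramification.
MacKenzie and Whaples \cite{mw} showed that typical cyclic extensions of
degree $p$ are defined by $X^p-X-\beta$, even in characteristic $0$. Elder
\cite[Theorem 2.1]{elder} obtained $X^p-\alpha X-\beta$ without the Galois
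hypothesis. In Theorem \ref{main} we prove that every typical extension is
defined by
\begin{equation}\label{nested}
f=P_n+a_{n-1}P_{n-1}+\cdots+a_0P_0,\qquad P_0=X,\quad P_i=P_{i-1}^p-\beta_i,
\end{equation}
with $a_i,\beta_i\in K$. The ramification number, different and Galois closure
can be read from the coefficients, and there is no restriction on $p$, $n$,
$\ell$ or the characteristic.

The more obvious generalization would be a polynomial
\begin{equation}\label{affine}
X^{p^n}+\alpha_{n-1}X^{p^{n-1}}+\cdots+\alpha_0X-\beta\in K[X].
\end{equation}
Call an extension of degree $p^n$ \emph{affine} if a root of such a polynomial
generates it. In $\chr(K)=p$, \eqref{nested} has the form \eqref{affine}, and
generators of this kind are familiar \cite{kuhlmann}. In $\chr(K)=0$ we prove
that non-affine primitive extensions exist for all $p\geq5$ and $n\geq2$
(Theorem \ref{threshold}). In degree $p^2$, for example, all primitive
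extensions with $\ell<pe/(p-1)^2$ are affine, and the constant $p/(p-1)^2$
cannot be increased.

Other descriptions of these extensions are known. Greve and Pauli \cite{gp}
compute their Galois closures from an Eisenstein polynomial. Primitive
extensions are parametrized by Galois modules over an auxiliary tame
extension in \cite{dcdm,dalawat}. In characteristic $0$, Abrashkin
\cite{abrashkin} used the special equations $X^q-X=\beta$, and matrix
equations for certain Galois $p$-extensions are surveyed in \cite{zi}. Our
method is the successive approximation of \cite{mw}, \cite[III \S2]{fv} and
\cite{elder}, applied to the differences between conjugates.

The second question asks whether an ideal $\euP_L^h$ is free over its
associated order in a Hopf algebra acting on $L$. For $n=1$, Elder treated
this by constructing a scaffold in the sense of \cite{bce}, and
Gil-Mu\~noz \cite{gil1,gil2} has since given a complete criterion for $p$-adic
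fields. For $n>1$, scaffolds for some elementary abelian Galois extensions,
including Abrashkin's, are constructed in \cite{elder09,be}. In Theorem
\ref{scaffold} we show that a typical extension has a scaffold exactly when
$(q-1)\ell<v_L(p)$ and one may take $\beta_1=\cdots=\beta_{n-1}=0$ in Theorem
\ref{main}. We also find the best possible tolerance. This is in the spirit of
Bondarko's description of certain abelian extensions by formal groups
\cite{bondarko}; see \cite{keating} for the relation of his theory to scaffolds.

\subsection{Summary of notation}
We extend $v$ to an algebraic closure, so $v_L=qv$. A bar denotes a residue
class, and $O(s)$ denotes an element of valuation at least $s$. We put
\[
r=q/p,\qquad \theta=\ell/q,\qquad \delta=\ell/p,\qquad
\varepsilon=e-(p-1)\delta .
\]
Let $T$ be the maximal tame extension of $K$, whose value group is
$\bZ_{(p)}$, and let $M=LT$. Fix a prime element $\pi$ of $L$. For
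$z=\sum_{k<q}c_k\pi^k\in M$ with $c_k\in T$, put $\pr z=c_0$ and
$z^\circ=z-c_0$. The nonzero terms of this sum have distinct valuations modulo
$\bZ_{(p)}$. Hence $v(z)=\min\{v(\pr z),v(z^\circ)\}$ and
$v(z^\circ)\notin\bZ_{(p)}$. Also $\pr L=K$.

If $L/K$ is primitive and $z\in L\setminus K$, then all differences of
distinct conjugates of $z$ have the same valuation. Otherwise the clusters of
conjugates would form a system of imprimitivity. This justifies the assertion
about primitive extensions made above.

\section{Typical extensions \& ramification}

Given \eqref{nested} with $a_0\beta_n\neq0$, put $a_n=1$ and
\[
A(X)=\sum_{i=0}^na_iX^{p^i},\qquad \eta=\frac{v(a_0)}{q-1},\qquad
b=-v(\beta_n),\qquad \ell=b+q\eta .
\]
We call $f$ \emph{admissible} if $p\nmid b$, $0<\ell<pe/(p-1)$, and
\[
v(a_i)\geq(q-p^i)\eta,\qquad v(\beta_i)>p^i\eta-\ell\qquad(0<i<n).
\]

\begin{theorem}\label{main}
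Every typical extension of degree $p^n$ is generated by a root of an
admissible polynomial \eqref{nested}. Conversely, a root $x$ of an admissible
polynomial generates a typical extension $L/K$ of degree $q$, with
ramification number $\ell$ and different $\euP_L^{(q-1)(\ell+1)}$.

The splitting field $K'$ of $A$ is tame over $K$, and the Galois closure of
$L/K$ is $LK'$. Its group is $V\rtimes\Gal(K'/K)$, where
$V=\Gal(LK'/K')=\{\sigma_y:A(y)=0\}$ is elementary abelian and
$\tau\sigma_y\tau^{-1}=\sigma_{\tau y}$. The elements $x_i=P_i(x)$ satisfy
\begin{equation}\label{action}
\sigma_yx_i=x_i+y^{p^i}+O(p^i\eta+\varepsilon)\qquad(0\leq i<n).
\end{equation}
\end{theorem}

\begin{remark}
For $n=1$ the equation is $x^p+a_0x=\beta_1$, as in \cite[Theorem 2.1]{elder}.
For $n>1$, no extension with one ramification number is excluded.
\end{remark}

The proof occupies the rest of this section. We use the following fact twice.
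The wild inertia group $P$ of $K$ satisfies $\overline{\sigma z/z}=1$ for
$\sigma\in P$ and $z\neq0$. Suppose that $P$ permutes a finite set whose nonzero
differences all have valuation $v(u)$. Embed the set in the residue field by
$z\mapsto\overline{(z-z_0)/u}$, where $z_0$ is one of its members. Then $P$ acts
on it by translations.

\begin{lemma}[cf.\ \cite{gp}]
If $L/K$ is typical, then $M/T$ is elementary abelian of degree $q$, the number
$\ell$ is a unit of $\bZ_{(p)}$, and $0<\ell<pe/(p-1)$. In particular
$\varepsilon>0$.
\end{lemma}
\begin{proof}
The group $P$ acts transitively and by translations on the conjugates of $\pi$.
This gives the first assertion and $\ell>0$.

Let $\sum f_kX^k$ be the minimal polynomial of $\pi$. The nonzero roots of
$\pi^{-q}\sum f_k\pi^k(1+Z)^k$ have valuation $\theta$. So for $m\geq1$ its
coefficient $\sum_k\binom kmf_k\pi^{k-q}$ is $O((q-m)\theta)$, with exactly this
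valuation when $m=1$. The nonzero summands have distinct valuations, so each
obeys the bound. Taking $(k,m)=(q,r)$ gives $e\geq(q-r)\theta$.

Choose $k$ with $v(kf_k\pi^{k-q})=(q-1)\theta$. Then $(q-1)\ell\equiv k\bmod q$.
If $p\nmid k$, then $\ell$ is a unit, so $\ell\neq pe/(p-1)$ and we are done. If
$p\mid k$, the bound for $m=p$ gives $e\leq(p-1)\theta$. Then $q=p$ and
$\ell=pe/(p-1)$, so $L/K$ is not typical \cite[Theorem 2.1]{elder}.
\end{proof}

\subsection{Differences of conjugates}
Let $L/K$ be typical and $V=\Gal(M/T)$. For $z\in M$ put
\[
w(z)=\min_{\sigma\in V}v(\sigma z-z),\qquad
w_2(z)=\min_{\sigma\in V}v\big((\sigma z-z)^\circ\big).
\]
We have the product rule $w(zz')\geq\min\{w(z)+v(z'),v(z)+w(z')\}$. If
$w(z)\geq0$, then $\sigma\mapsto\overline{\sigma z-z}$ is additive.

\begin{lemma}\label{osc}
For $z=\sum_{k<q}c_k\pi^k$ with $c_k\in T$,
\[
w(z)=\min_{k\geq1}\{v(c_k\pi^k)+\gcd(k,q)\theta\}.
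\]
In particular $v(z^\circ)+\theta\leq w(z)\leq v(z^\circ)+\delta$. If $qv(z)$ is a
unit of $\bZ_{(p)}$, then $v(\sigma z-z)=v(z)+\theta$ for all $\sigma\neq1$.
\end{lemma}
\begin{proof}
Write $\sigma\pi=\pi(1+ut_\sigma)$ with $v(u)=\theta$. The $q$ residues
$\bar t_\sigma$ are distinct. Let $k=p^ik'<q$ with $p\nmid k'$. Since
$(p-1)\delta<e$, the leading term of $(1+ut_\sigma)^k-1$ is
$k'(ut_\sigma)^{p^i}$. For each $i$, at most one $k$ attains the displayed
minimum. So the leading part of $\sigma z-z$ is a nonzero polynomial of degree
less than $q$ in $\bar t_\sigma$, and it cannot vanish for all $\sigma$. In the
last case of the lemma this polynomial is a multiple of $\bar t_\sigma$.
\end{proof}

\begin{lemma}\label{power}
Let $\xi>0$ and $e'=e-(p-1)\xi$. If $z,z'\in M$ both satisfy $v\geq-\xi$ and
$w\geq0$, and $g=z-z'$, then
\begin{gather*}
\sigma z^p-z^p=(\sigma z-z)^p+O(e'),\\
w(z^p-z'^p)\geq\min\{pw(g),\ e'+w(g),\ e'+v(g)+\xi\}.
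\end{gather*}
\end{lemma}
\begin{proof}
With $t=\sigma z-z$ we have
$\sigma z^p-z^p=t^p+\sum_{i=1}^{p-1}\binom piz^it^{p-i}$. This gives the first
formula. For the second, subtract the same expression for $z'$.
\end{proof}

\begin{lemma}\label{lift}
Let $\omega\in T^\times$ and $u\in\omega^{-1}L$. Suppose that
$t_\sigma=\sigma u-u$ is a unit for all $\sigma\neq1$. Then there is a monic
$\tilde A=\sum_{i\leq n}\tilde a_iX^{p^i}$ with integral coefficients
$\tilde a_i\in\omega^{p^i-q}K$ such that $\tilde a_0$ is a unit and
$\tilde A(t_\sigma)=O(s)$ for all $\sigma$, where $s=\min\{w_2(u),e\}>0$.
\end{lemma}
\begin{proof}
Modulo $O(s)$ each $t_\sigma$ lies in $T$, so
$t_{\sigma\tau}\equiv t_\sigma+t_\tau$. In a ring of characteristic $p$, the
product of $X-t$ over all $\bF_p$-combinations $t$ of $n$ elements is an additive
polynomial. So $\prod_\sigma(X-t_\sigma)$ is additive modulo $O(s)$, and its
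coefficients are congruent to their projections. Let $\tilde a_i$ be the
projection of its coefficient of $X^{p^i}$. It lies in $\omega^{p^i-q}K$ because
$\prod(X-\omega t_\sigma)\in L[X]$.
\end{proof}

\begin{lemma}\label{fixed}
Let $u\in\omega^{-1}L$ and $s,\gamma>0$, and put
\[
D=\{u+g:g\in\omega^{-1}L,\ g=g^\circ,\ w(g)\geq s\}.
\]
Suppose that $\Gamma:D\to\omega^{-1}L$ satisfies $w(\Gamma(u))\geq s$ and
\[
w\big(\Gamma(x)-\Gamma(x')-(x-x')\big)\geq w(x-x')+\gamma\qquad(x,x'\in D).
\]
Then $\Gamma(x)\in T$ for some $x\in D$.
\end{lemma}
\begin{proof}
By Lemma \ref{osc}, $D$ is complete for the metric defined by $w$. The map
$x\mapsto x-\Gamma(x)^\circ$ is a contraction of $D$ into itself.
\end{proof}

\subsection{Determining the generator}
Choose an integer $b$ with $\eta=(\ell-b)/q\in\bZ_{(p)}$, and choose
$\omega\in T$ with $v(\omega)=\eta$. Put $u=(\pi^{-b}/\omega)^\circ$, so that
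$v(u)=-\theta$. By Lemma \ref{osc}, Lemma \ref{lift} applies to $u$. Define
\[
\varphi(z)=(z^p)^\circ,\qquad
\Gamma(z)=\tilde a_0^{-1}\sum_{i=0}^n\tilde a_i\varphi^i(z).
\]
Apply Lemmas \ref{osc} and \ref{power} with $\xi=\delta$. They show that
$\varphi$ preserves the set $\{z:z=z^\circ,\ w(z)\geq0\}$, that it raises
$\overline{\sigma z-z}$ to the $p$th power, and that on this set
\[
w(\varphi z-\varphi z')\geq\min\{pw(z-z'),\ w(z-z')+\varepsilon\}.
\]
Hence $w(\Gamma(u))>0$, and Lemma \ref{fixed} applies with $s=\gamma$ small. We
obtain $z$ with $w(z-u)>0$ and $\Gamma(z)\in T$. Since $\pr\Gamma(z)=0$, in fact
$\Gamma(z)=0$.

Put $x_i=\omega^{p^i}\varphi^i(z)\in L$, $a_i=\omega^{q-p^i}\tilde a_i\in K$ and
$\beta_i=\pr(x_{i-1}^p)\in K$. Then $x_i=x_{i-1}^p-\beta_i$ and
$\sum a_ix_i=0$, so $x_0$ is a root of \eqref{nested}. It generates $L$ because
$\sigma z-z$ is a unit for $\sigma\neq1$.

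For $i<n$ we have $v(\varphi^iu)=-p^i\theta$ and
$v(\varphi^iz-\varphi^iu)>-\delta$. So $v(\varphi^iz)>-\delta$ for $i<n-1$, while
$v(\varphi^{n-1}z)=-\delta$ and $v(\varphi^nz)\geq-\delta$. Therefore
$v(\beta_i)>p^i\eta-\ell$ for $i<n$, and $v(\beta_n)=q\eta-\ell=-b$. The
polynomial is admissible.

\subsection{The converse}
Let $f$ be admissible, with a root $x$. After scaling by an element of $T$ of
valuation $\eta$, the polynomial $A$ has separable reduction. So $K'\subset T$.
We work over $K'$ and scale $X$ by a nonzero root of $A$. Thus we may assume that
$\eta=0$ and $v(\beta_n)=-\ell$.

The relations $x_i^p=x_{i+1}+\beta_{i+1}$ and $x_n=-\sum_{i<n}a_ix_i$ show that
$\mu=\min v(x_i)$ satisfies $p\mu\geq\min\{\mu,-\ell\}$. Hence $\mu\geq-\delta$.
The same relations now give $v(x_{n-1})=-\delta$ and $v(x_i)>-\delta$ for
$i<n-1$. By induction on $i$, coefficient by coefficient,
\[
P_i(x+Z)=x_i+Z^{p^i}+O(\varepsilon).
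\]
So $f(x+Z)=A(Z)+O(\varepsilon)$. By Hensel's lemma the roots of $f$ lie in
$K'(x)$ and have the form $x+y+O(\varepsilon)$, one for each root $y$ of $A$. The
group $P$ acts on them by translations, through a subgroup $U$ of $\ker\bar A$.

We claim that $U=\ker\bar A$. It suffices to show that $\lambda(U)\neq0$ for every
nonzero linear form $\lambda:\ker\bar A\to\bF_p$. Write
$\lambda(X)=\sum_{i<n}\bar c_iX^{p^i}$ with $c_i\in\euO_{K'}$. The nonzero
polynomial $\lambda^p-\lambda$ vanishes on $\ker\bar A$. Hence $c_{n-1}$ is a unit
and $\lambda^p-\lambda=\bar c_{n-1}^{\,p}\bar A$.

Let $X_i$ be the class of $P_i$ in $K'[X]/(f)$. The monomials
$X^{\mathbf k}=\prod_{i<n}X_i^{k_i}$ with $0\leq k_i<p$ form a basis. Put
\[
\nu\Big(\sum c_{\mathbf k}X^{\mathbf k}\Big)
=\min\Big\{v(c_{\mathbf k})+\Big(1-\sum k_i\Big)\delta\Big\},
\]
and let $\psi(g)$ be $g^p$ with its constant term removed. The relations
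$X_i^p=\beta_{i+1}+X_{i+1}$ give $\nu(gh)\geq\nu(g)+\nu(h)-\delta$. Expand
\[
g^p=\sum c_{\mathbf k}^p\prod_i(\beta_{i+1}+X_{i+1})^{k_i}+p(\cdots).
\]
The last term has $\nu\geq p\nu(g)+\varepsilon$, and the nonconstant terms of the
sum have $\nu\geq p\nu(g)$. So $\nu(\psi g)\geq p\nu(g)$. By the binomial theorem,
if $\nu(g),\nu(h)\geq0$ then
\[
\nu(\psi g-\psi h)\geq\min\{p\nu(g-h),\ \nu(g-h)+\varepsilon\}.
\]
For $g_0=\sum c_iX_i$, the identity for $\lambda^p-\lambda$ gives
$\nu(\psi g_0-g_0)>0$. So the iterates $\psi^kg_0$ converge to some $g$ with
$\psi g=g$ and $\nu(g-g_0)>0$.

Its value $z=g(x)$ satisfies $z^p-z\in K'$, $v(z)=-\delta$, and
$\overline{\sigma z-z}=\lambda(\overline{\sigma x-x})$ for $\sigma\in P$. Since
$\delta\notin\bZ_{(p)}$, some $\sigma\in P$ moves $z$. By the description of the
roots above, in the case $n=1$, the difference $\sigma z-z$ is then a unit. This
proves the claim.

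Thus $f$ is irreducible over $T$, the extension $L/K$ is totally ramified of degree
$q$, and $V\cong\ker\bar A$ acts as in \eqref{action}. In the original
coordinates, an automorphism $\tau$ fixing $x$ sends the root near $x+y$ to the root
near $x+\tau y$. This gives the Galois closure and its group.

\subsection{Ramification and different}
Let $e_0$ be the ramification index of $K'/K$. The fields $K'(z)$ just constructed
are all the subextensions of degree $p$ in $LK'/K'$. Each has ramification number
$e_0\ell$, because $z$ has normalized valuation $-e_0\ell$, which is prime to $p$,
and its conjugates differ by units. The upper numbering passes to quotients
\cite[IV \S3]{serre}, so $e_0\ell$ is the only ramification number of $LK'/K'$.

The normalized valuation of $\pi$ in $LK'$ is $e_0$, also prime to $p$. Hence
$v(\sigma\pi/\pi-1)=\ell/q$ for $1\neq\sigma\in V$. So $L/K$ has the single
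ramification number $\ell$, and it is typical because $\ell\neq pe/(p-1)$. The
different is generated by $\prod_{\sigma\neq1}(\pi-\sigma\pi)$. This completes the
proof of Theorem \ref{main}. \qed

\section{Affine extensions}

\begin{theorem}\label{threshold}
Let $n\geq2$, $j=\lfloor\log_pn\rfloor$ and $N=1+(p-2)p^{n-1-j}$.
\begin{enumerate}
\item If $p$ is odd, every primitive typical extension of degree $p^n$ with
\[
\ell<\frac{pe}{N+1-p^{-j}}
\]
is affine.
\item If $p\geq5$, there are $p$-adic fields $K$ with $e$ arbitrarily large that
have a non-affine primitive typical extension of degree $p^n$ with
\[
\ell<\frac{pe}{N}+p^{j+1}.
\]
\end{enumerate}
In particular, for $p\geq5$ and $n<p$ the constant in \textup{(1)} is
$p/(p^n-2p^{n-1}+1)$, and it is best possible.
\end{theorem}

\subsection{Existence}
Keep the notation of Theorem \ref{main}, and put $W=K+Kx_0+\cdots+Kx_{n-1}$.

\begin{lemma}\label{W}
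If $g=c+\sum_{i<n}c_ix_i\in TW$, then $w(g)=\min\{v(c_i)+p^i\eta\}$ and
$w_2(g)\geq w(g)+\varepsilon$. If $z\in M$ has $w(z)\geq0$ and
$w_2(z)\geq\varepsilon$, then $w(z-g)\geq\varepsilon$ for some $g\in TW$.
\end{lemma}
\begin{proof}
Scale so that $\eta=0$. As $\sigma_y$ runs over a basis of $V$, the Moore matrix
$(y^{p^i})$ is invertible over $\euO_T$. With \eqref{action}, this gives the first
assertion. For the second, solve $\sum c_iy^{p^i}=\pr(\sigma_yz-z)$ on this basis.
\end{proof}

For $x\in M$, put $c=\pr(x^r)$ and $z=(x^r)^\circ$. Both parts of the theorem rest
on the identity
\begin{equation}\label{expand}
x^q-pc^{p-1}x^r=(1-p)c^p+z^p+\sum_{i=2}^{p-1}\binom pic^{p-i}z^i .
\end{equation}

\begin{proposition}\label{unnest}
Let $\theta\leq\xi\leq\delta$, with $\xi=\theta$ if $p=2$, and assume that
\[
\gamma=e-2\delta-(q-2r-1)\xi>0 .
\]
Suppose that $g\in W\setminus K$ satisfies $w(g)\leq v(g^\circ)+\xi$, and that
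$v(\sigma g-g)=w(g)$ for all $\sigma\neq1$. Then $L/K$ is affine. If $\xi=\theta$,
it is defined by an admissible polynomial with $\beta_1=\cdots=\beta_{n-1}=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{W} there is $\omega\in T$ with $v(\omega)=w(g)$, and
$u=g^\circ/\omega$ has $w_2(u)\geq\varepsilon$. Take $\tilde A$ from Lemma
\ref{lift}, and set
\[
\Gamma(x)=\tilde a_0^{-1}\big(\tilde A(x)-pc^{p-1}x^r\big),\qquad c=\pr(x^r).
\]
In $\chr(K)=p$ we already have $\Gamma(u)\in T$, and we take $x=u$.

In $\chr(K)=0$ we apply Lemma \ref{fixed} with
$s=\gamma+\delta-\xi=e-(p-2)r\xi-\delta$. Since $r\xi\geq\delta$, the hypotheses
give
\[
s\leq e-(p-i)r\xi-(i-1)\delta\quad(2\leq i\leq p),\qquad
s\leq e-(p-1)p^i\xi\quad(i\leq n-2).
\]
In particular $s\leq\varepsilon$. Every $x\in D$ has $v(x-u)>-\xi$, so
$v(x)\geq-\xi$ and $v(c)\geq-r\xi$. Put $t=\sigma x-x$. Lemma \ref{power} gives
$\sigma x^{p^i}-x^{p^i}=t^{p^i}+O(s)$ for $i<n$. Hence $v(z)\geq-\delta$ and
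$\sigma z^p-z^p=t^q+O(s)$. By the product rule, the sum in \eqref{expand} has
$w\geq s$. Thus $w(\Gamma(u))\geq s$.

Now let $x,x'\in D$ and $d=w(x-x')\geq s$. We have
$v(x^{p^i}-x'^{p^i})\geq d-\delta+\xi-p^i\xi$. By Lemma \ref{power} and induction,
$w(x^{p^i}-x'^{p^i})\geq d+\gamma$ for $0<i<n$. So
\[
w(z-z')\geq d,\qquad v(z-z')\geq d-\delta,\qquad v(c-c')\geq d-\delta+\xi-r\xi,
\]
and Lemma \ref{power} gives $w(z^p-z'^p)\geq d+\gamma$. For $2\leq i<p$, the
product rule shows that
\[
p(c^{p-i}-c'^{p-i})z^i+pc'^{p-i}(z^i-z'^i)
\]
has $w\geq d-\delta+\xi+s=d+\gamma$. So Lemma \ref{fixed} yields $x\in D$ with
$\Gamma(x)\in T$.

In either characteristic, $\omega x$ generates $L$. Multiplying the relation
$\Gamma(x)\in T$ by $\omega^q\tilde a_0$ shows that $\omega x$ is a root of a
polynomial \eqref{affine}. If $\xi=\theta$, then $v(x)=-\theta$,
$v(pc^{p-1})\geq\varepsilon$ and $v(\Gamma(x))=-\ell$. So this polynomial is
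admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(1)]
Since $\dim W/K=n>p^j-1$, some $g\in W\setminus K$ has zero coefficient of $\pi^k$
for every multiple $k$ of $p^{n-j}$ with $0<k<q$. By Lemma \ref{osc},
$w(g)\leq v(g^\circ)+\delta/p^j$. By primitivity, $v(\sigma g-g)=w(g)$ for all
$\sigma\neq1$. Apply Proposition \ref{unnest} with $\xi=\delta/p^j$, for which
$\gamma=e-(N+1-p^{-j})\delta$.
\end{proof}

\subsection{A family of extensions}
Let $p\geq5$ and $R=1+p+\cdots+p^j$. Then $R<2p^j$. Also $R\leq p^{n-j-2}$, because
$n\geq2j+3$ when $j\geq1$. Take a large integer $k\equiv1\bmod p$, and put
\[
m=p^j(k+1),\qquad \ell=pm-1,\qquad e=k(q-2r)+m-R .
\]
Then $\ell-pe/N=p^{j+1}-1+(R-1)/N<p^{j+1}$. Since $N>p-1$, we may take $k$ so large
that $\varepsilon>pR$ and $pR-pm<-\delta$. Let $K/\mathbb Q_p$ be totally ramified
of degree $e$.

Choose integers $a_i$ such that $\sum_{i\leq n}a_iX^i$ is monic and irreducible
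modulo $p$, with a root $\vartheta\in\bF_q$. Write elements of $\bF_q$ as
$\lambda=\sum_{i<n}\lambda_i\vartheta^i$, and put $\phi(\lambda)=\lambda_{n-1}$. We
lift elements of $\bF_p$ to $\{0,\dots,p-1\}$ when needed.

Let $S$ be the set of the $p^{j+1}-1$ integers prime to $p$ in $(0,pR)$. For
$\iota\in S$ with $\iota<p^{j+1}$, choose an interval of integers $I_\iota$ with
$\#\{0\leq a\leq j:\iota<p^{a+1}\}$ elements. These sizes add up to $p^{j+1}-1$, so
we may arrange that the intervals partition $\{1,\dots,p^{j+1}-1\}$. Put
$d_\iota=\max I_\iota$, and extend $\iota\mapsto d_\iota$ to a bijection from $S$
onto $\{1,\dots,p^{j+1}-1\}$. Define
\[
\phi_\iota(\lambda)=\phi(\vartheta^{d_\iota-d_1}\lambda),\qquad
\mu(\lambda)=\min\{\iota\in S:\phi_\iota(\lambda)\neq0\}.
\]
For $\lambda\neq0$, the value $\phi(\vartheta^d\lambda)$ cannot vanish for $n$
consecutive $d$. Hence $\mu(\lambda)$ is defined. The integers $d_\iota+a-j$ with
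$0\leq a\leq j$ and $\iota<p^{a+1}$ fill $I_\iota$, so for the same reason
\begin{equation}\label{tile}
\mu(\vartheta^a\lambda)<p^{a+1}\quad\text{for some }0\leq a\leq j .
\end{equation}

Put $\beta_{i+1}=\sum_{\iota\in S}\phi_\iota(\vartheta^i)\pi_K^{\iota-pm}$ for
$0\leq i<n$. The resulting polynomial \eqref{nested} is admissible, with $\eta=0$
and $b=\ell$. Let $L/K$ be the extension it defines. The field $K'$ is unramified,
and Frobenius acts irreducibly on $V\cong\ker\bar A$. So $L/K$ is primitive. For a
root $y$ of $A$, write $\lambda(y)=\sum\lambda_iy^{p^i}$.

\begin{lemma}\label{detect}
Let $\lambda\neq0$ and $\mu(\lambda)/p<\rho\leq R$. If $g\in L$ satisfies
$\sigma_yg-g=\lambda(y)+O(\rho)$ for all $y$, then $-m<v(g^\circ)<\rho-m$.
\end{lemma}
\begin{proof}
Let $g'=\sum\lambda_ix_i$. Then $g'^p=\sum\lambda_i\beta_{i+1}+O(-\delta)$, so
$v(g')=\mu(\lambda)/p-m\notin\bZ$. By \eqref{action}, $w(g-g')\geq\rho$. Hence
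$v((g-g')^\circ)\geq\rho-\delta>v(g')$, and $v(g^\circ)=v(g')$.
\end{proof}

\subsection{The obstruction}
To prove Theorem \ref{threshold}(2), we show that this $L/K$ is not affine. Suppose
that a generator $x$ is a root of a polynomial $F$ of the form \eqref{affine}.

\subsection*{Normalization}
Scale $x$, for the moment in the algebraic closure, so that the differences of its
conjugates are units. This is possible by primitivity. Then $F(x+Z)=\sum F_iZ^i$ is
integral and $F_1$ is a unit. Put $\xi=-v(x)>0$. From
$F_{2r}=\binom q{2r}x^{q-2r}$ we get $r\xi\leq e/(p-2)$. Hence $e-r\xi\geq2e/3>R$
and $2e-q\xi>0$. With $\alpha_n=1$,
\[
F_{p^i}=\alpha_i+\sum_{h>i}\binom{p^h}{p^i}\alpha_hx^{p^h-p^i},
\qquad v\binom{p^h}{p^i}=(h-i)e .
\]
So $v(\alpha_{n-1})\geq\min\{0,e-(q-r)\xi\}$. For $i\leq n-2$, descending induction
shows that each term of the sum has valuation at least
$\min\{e-r\xi,2e-q\xi\}>0$, and that $\alpha_i$ is integral. In particular
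$\alpha_0$ is a unit.

Before scaling, therefore, $(q-1)w(x)=v(\alpha_0)\in\bZ$. Also $qw(x)\in\bZ$,
since $LK'/L$ is unramified. So $w(x)\in\bZ$, and the scaling can be done in $K$. We
assume from now on that $x\in L$ and $w(x)=0$.

\subsection*{The differences of $x$}
Let $c,z$ be as in \eqref{expand}, and put $t_y=\sigma_yx-x$. Lemma \ref{power}
gives $\sigma_yx^{p^i}-x^{p^i}=t_y^{p^i}+O(R)$ for $i<n$. Hence $w(z)=0$,
$v(z)\geq-\delta$, and $\sigma_yz^p-z^p=t_y^q+O(R)$.

The leading term of $((c+z)^{p-1})^\circ$ is $z^{p-1}$ if $v(z)<v(c)$, and is
$(p-1)c^{p-2}z$ otherwise. Since $F_r=\alpha_{n-1}+\binom qr(c+z)^{p-1}$ is integral,
\begin{equation}\label{s}
\begin{split}
0<s:=v(F_r^\circ)&=e+(q-2r)v(x)+v(z)\\
&=(q-2r)(k+v(x))+(m-R+v(z)).
\end{split}
\end{equation}
By the product rule, the sum in \eqref{expand} has $w\geq s$. So $F(x)=0$ gives
\[
w\Big(z^p+\alpha'z+\sum_{i\leq n-2}\alpha_ix^{p^i}\Big)\geq s,\qquad
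\alpha'=\alpha_{n-1}+pc^{p-1}\in K .
\]
As $w(z)=0$, the coefficient $\alpha'$ is integral. Put $s_1=\min\{s,1\}$. Modulo
$O(s_1)$, each $t_y$ is a root of a monic polynomial over $\euO_K$ with separable
reduction. So it is congruent to an element of an unramified extension of $K$.

The map $\bar y\mapsto\bar t_y$ is additive and commutes with Frobenius. It is
therefore the reduction of $y\mapsto\lambda(y)$ for some $\lambda\neq0$. Thus
$t_y=\lambda(y)+O(s_1)$, and
\begin{equation}\label{frob}
t_y^{p^a}=(\vartheta^a\lambda)(y)+O(\min\{p^as_1,R\})\qquad(a\geq0).
\end{equation}

\subsection*{The contradiction}
We first show that $rs\geq R$. Suppose not, so that $s<1$. If $v(z)<v(c)$, then
$s=e+(p-1)v(z)\geq\varepsilon$, which is impossible. So $rv(x)=v(c)\in\bZ$, and
$s\equiv v(z)\bmod\bZ$. Let $p^h$ be their common denominator. From
$p^{-h}\leq s<R/r$ we get $j+2\leq h\leq n$.

By Lemma \ref{osc}, $v(z)\geq-\ell/p^h$. So Lemma \ref{power} shows that
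$g=z^{p^{h-1}}$ satisfies $\sigma_yg-g=t_y^{rp^{h-1}}+O(R)$. We have
$rp^{h-1}s\geq p^{n-2}\geq R$ and $v(g)\notin\bZ$. By \eqref{frob} and Lemma
\ref{detect}, $p^{h-1}v(z)\in(-m,R-m)$. This number is congruent modulo $p^{j+1}$ to
$p^{h-1}s\in(0,R)$. But the two intervals are disjoint modulo $p^{j+1}$, since
$m\equiv2p^j$ and $R<2p^j$. Hence $rs\geq R$.

Now \eqref{frob} and Lemma \ref{detect} apply to $z$ itself and give
$-m<v(z)<R-m$. By \eqref{s},
\begin{equation}\label{squeeze}
0<k+v(x)<\frac{s+R}{q-2r}.
\end{equation}
If $s<1$, the right side is less than $p^{-j-1}$, so the denominator of $v(x)$ is at
least $p^{j+2}$. Lemma \ref{osc} then gives
\[
0=w(x)\leq v(x)+\ell/p^{j+2}<1-k+(k+1)/p<0,
\]
which is absurd. If $s\geq1$, choose $a$ as in \eqref{tile}, and apply Lemma
\ref{detect} to $x^{p^a}$ with $\rho=p^a$. It gives $p^av(x)<p^a-m$. So
$v(x)<1-m/p^j=-k$, contrary to \eqref{squeeze}. This completes the proof of Theorem
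\ref{threshold}. \qed

\section{Hopf-Galois module structure}

\subsection{Hopf-Galois structure}
Let $L/K$ be typical. By \cite{greither}, its Hopf-Galois structures correspond to
the regular groups of permutations of the embeddings of $L$ that are normalized by
$\Gal(LK'/K)$. The group $V$ is one of these. It gives the Hopf algebra
\[
\caH=K'[V]^{\Gal(K'/K)},\qquad T\otimes_K\caH=T[V].
\]
If $L/K$ is primitive, this is the only structure, as Childs \cite{childs} showed
for $n=1$. Indeed, any such group $V'$ is a $p$-group normalized by $V$, so $V$
centralizes a nontrivial subgroup of it. The regular abelian group $V$ is its own
centralizer, so $V\cap V'\neq1$. By primitivity $V\cap V'$ is transitive, and
$V'=V$.

\subsection{Scaffolds}
We recall \cite[Definition 2.3]{bce} in an equivalent indexing. Write
$k=\sum k_ip^i$ in base $p$, for $0\leq k<q$. Given integers $b_0,\dots,b_{n-1}$
prime to $p$, put $\eub(k)=\sum k_ip^ib_i$. An $\caH$-\emph{scaffold} of tolerance
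(or precision) $\mathfrak c\geq1$ consists of elements $\lambda_k\in L$ with
$v_L(\lambda_k)=-\eub(k)$ and elements $\Psi_i\in\caH$ with $\Psi_i1=0$. Modulo
$\lambda_k\euP_L^{p^ib_i+\mathfrak c}$, the element $\Psi_i\lambda_k$ must lie in
$\euO_K^\times\lambda_{k-p^i}$ if $k_i>0$, and must vanish if $k_i=0$.

\begin{theorem}\label{scaffold}
Let $L/K$ be typical, and put $\euT=v_L(p)-(q-1)\ell$. The following are equivalent.
\begin{enumerate}
\item $L$ has an $\caH$-scaffold.
\item $\euT>0$, and some nonzero $g\in W$ has $p\nmid v_L(g)$.
\item $\euT>0$, and $L=K(x)$ for a root $x$ of an admissible polynomial
$A(X)-\beta$, that is, one with $\beta_1=\cdots=\beta_{n-1}=0$.
\end{enumerate}
In case \textup{(3)}, let $c_{i,y}$ be the coefficient of $X^{p^i}$ in
$A(X)/((X-y)A'(y))$. The elements $\Psi_i=\sum_yc_{i,y}\sigma_y$, $0\leq i<n$, lie
in $\caH$ and satisfy
\begin{equation}\label{deriv}
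\Psi_ix^k\equiv\binom k{p^i}x^{k-p^i}\bmod x^{k-p^i}\euP_L^{\euT}
\qquad(0\leq k<q).
\end{equation}
They give a scaffold of tolerance $\euT$, and no $\caH$-scaffold has larger tolerance.
\end{theorem}

\begin{proof}
Proposition \ref{unnest}, with $\xi=\theta$ and $\gamma=\euT/q$, shows that (2)
implies (3).

Assume (3). Each $\Psi_i$ is Galois invariant, so it lies in $\caH$. By Lagrange
interpolation, $\sum_yc_{i,y}(x+y)^k=\binom k{p^i}x^{k-p^i}$. Also
$v(c_{i,y})\geq-p^i\eta$ and $v(x)=\eta-\theta$. By \eqref{action}, the error in
\eqref{deriv}, divided by $x^{k-p^i}$, has valuation at least
$\varepsilon-(p^i-1)\theta\geq\euT/q$. Since $\binom k{p^i}\equiv k_i\bmod p$, we
obtain a scaffold with $\lambda_k=x^k$ and all $b_i=b$.

Now assume (1), for an arbitrary scaffold of tolerance $\mathfrak c$. We prove (2) and
the bound $\mathfrak c\leq\euT$ in three steps.

\emph{Step 1: divided derivatives.} For $h\in M[V]=\mathrm{End}_T(M)$ put
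$\deg h=\inf_{z\neq0}(v(hz)-v(z))$. Let $\Psi^{(k)}=\prod\Psi_i^{k_i}$. For
$c_k\in M$ we have
\begin{equation}\label{orth}
\deg\sum c_k\Psi^{(k)}=\min\{v(c_k)+\eub(k)/q\}.
\end{equation}
To see this, apply the operator to $\lambda_k$ for the least $k$ attaining the
minimum. So the $\Psi^{(k)}$ form a basis of $T[V]$, and applying $\pr$ to the
coefficients of an element of $M[V]$ does not lower $\deg$.

Take $u\in M$ with $v(u)=-\theta$, and put $t_\sigma=\sigma u-u$. Define
$D_k=\sum c_{k,\sigma}\sigma$ by requiring that $\sum_\sigma c_{k,\sigma}t_\sigma^m$
be $1$ for $m=k$ and $0$ for the other $m<q$. The $\bar t_\sigma$ are distinct, so the
$D_k$ form an $\euO_M$-basis of $\euO_M[V]$. They satisfy
$D_ku^m=\binom mku^{m-k}$ for $m<q$. As in \eqref{orth},
$\deg\sum c_kD_k=\min\{v(c_k)+k\theta\}$.

Put $\Phi_i=\pr D_{p^i}\in\euO_T[V]$. Then $\Phi_i1=0$, $\deg\Phi_i\geq p^i\theta$,
and $\bar\Phi_i=\bar D_{p^i}$. We claim that
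\begin{equation}\label{approx}
\deg(\Phi_i-D_{p^i})>p^i\theta .
\end{equation}
Let $i$ be least for which this fails, and write $\Phi_i=\sum c_kD_k$. There is then
a least $m$ with $v(c_m)+m\theta=p^i\theta$, and $0<m<p^i$. Let $p^a=\gcd(m,q)$, so
that $a<i$. By \eqref{approx} for $a$ and the minimality of $m$, we have
$v(\Phi_i\Phi_au^m)>(p^i+p^a-m)\theta$. On the other hand, $\Phi_iu^m$ has valuation
$(p^i-m)\theta$, so its leading term is a $T$-multiple of $u^{q+m-p^i}$. As
$\binom{q+m-p^i}{p^a}$ is a unit, $v(\Phi_a\Phi_iu^m)=(p^i+p^a-m)\theta$. This
contradicts the commutativity of $T[V]$.

Since $\sigma\mapsto\bar t_\sigma$ is additive,
$\bar D_k\bar D_m=\binom{k+m}k\bar D_{k+m}$ for $k+m<q$. So the monomials
$\prod\Phi_i^{k_i}$ form a basis of $\euO_T[V]$, and the $\Phi_i$ generate its
augmentation ideal $I$.

\emph{Step 2: the tolerance.} Every $h=\sum c_\sigma(\sigma-1)\in I$ has
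$\deg h\geq\theta$ and
\[
h^p\equiv-p\sum c_\sigma^p(\sigma-1)\bmod pI^2 .
\]
So $\deg h^p\geq e+\theta$. Let $\chr(K)=0$ and $h=\Phi_{n-1}$. The sum
$\sum\bar c_\sigma\bar t_\sigma^{\,p^i}$ is $1$ for $i=n-1$ and $0$ for $i<n-1$. The
$\bar t_\sigma$ are the roots of a monic separable additive polynomial of degree $q$,
so $\sum\bar c_\sigma^{\,p}\bar t_\sigma\neq0$. Thus $v(h^pu)=e$, and
$\deg h^p=e+\theta$.

The scaffold congruences give $\deg\Psi_i^p\geq(p^{i+1}b_i+\mathfrak c)/q$. Expand $h$
in the $\Psi^{(k)}$ with $k\geq1$ and use \eqref{orth}. This gives
$\deg h^p\geq q\theta+\min\{e,\mathfrak c/q\}$. Hence $\mathfrak c\leq\euT$, and in
particular $\euT>0$. In $\chr(K)=p$ both statements are trivial.

\emph{Step 3: the element of $W$.} Let
$z=\Phi_0^{p-2}\prod_{i\geq1}\Phi_i^{p-1}u^{q-1}$ and $z'=\Phi_0z$. By
\eqref{approx}, $v(z)=-\theta$. For $i\geq1$, the bound $\deg\Phi_i^p\geq e+\theta$
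gives $v(\Phi_iz)\geq e-(p-1)p^i\theta\geq\varepsilon$.

Put $z_i=\prod_{a\neq i}\Phi_a^{p-1}u^{q-1}$. The same bound, together with
$e+\theta>q\theta$, gives $v(\Phi_az_i)\geq(2-p)p^i\theta$ for all $a$. Since
$\Phi_iz'=\Phi_i^pz_i\in pIz_i$, we get $v(\Phi_iz')\geq\varepsilon+p^i\theta$ for
all $i$. By \eqref{approx}, $v(\Phi_iz')=v(z'^\circ)+p^i\theta$ for some $i$. So
$v(z'^\circ)\geq\varepsilon$.

Expanding $\sigma-1$ in monomials in the $\Phi_i$ now shows that
$w_2(z)\geq\varepsilon$. By Lemmas \ref{W} and \ref{osc}, some $g\in TW$ has
$v(z-g)\geq\varepsilon-\delta>-\theta$. Thus $v(g)=-\theta$. Finally, $W$ has a
$K$-basis whose valuations $v_L$ are distinct modulo $q$. One of these must be
congruent to $-\ell$, which proves (2).
\end{proof}

\begin{remark}
If $n=1$ or $q=4$, then $\dim W>q/p$, so the second condition in (2) is automatic. In
general it is not, in either characteristic. For example, let $p$ be odd, $n=2$,
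$\eta=0$ and $v(\beta_1)=-b'$, where $b/p<b'<b$ and $p\nmid b'(b-b')$. Then
$1,x_0,x_1$ have valuations $v_L$ equal to $0,-pb',-pb$. These are distinct modulo
$q$ and divisible by $p$, so there is no $\caH$-scaffold.
\end{remark}

\subsection{Ideals}
Suppose that the conditions of Theorem \ref{scaffold} hold. Then
\cite[Theorem 3.1]{bce} applies to each ideal $\euP_L^h$ and its associated order
$\{\alpha\in\caH:\alpha\euP_L^h\subseteq\euP_L^h\}$. Let $c$ be the least nonnegative
residue of $b-h$ modulo $q$, and put $d(s)=\lfloor(sb+c)/q\rfloor$. That theorem gives
the following.
\begin{enumerate}
\item If $h\equiv b\bmod q$, then $\euP_L^h$ is free over its associated order.
\item If $\euT\geq q+c$, then $\euP_L^h$ is free over its associated order if and only
if $d(s+t)\geq d(s)+d(t)$ for all $0\leq s,t<q$ that add without carries in base $p$.
\end{enumerate}

\section{Concluding remarks}
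In degree $p$, every typical extension has an Artin-Schreier equation and a scaffold.
In degree $p^n$ these properties separate. The nested equation exists in the whole
range $\ell<pe/(p-1)$. A scaffold requires $\ell<qe/(q-1)$ and a condition on the
coefficients. For primitive extensions with $p\geq5$, the affine equation first fails
when $\ell/e$ is close to $p/N$.

Two questions are left open. For $n\geq p\geq5$, Theorem \ref{threshold} determines
the best constant only within a factor $1+1/N$, and for $p\leq3$ it gives no
non-affine extensions. We have also not determined which ideals are free when there is
no scaffold, or in general when $\euT<q+c$.

\begin{thebibliography}{DCDM17}

\bibitem[Abr87]{abrashkin}
V.~A. Abrashkin, \emph{Galois modules of group schemes of period $p$ over the ring of
Witt vectors}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987).

\bibitem[BCE18]{bce}
N.~P. Byott, L.~N. Childs and G.~G. Elder, \emph{Scaffolds and generalized integral
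Galois module structure}, Ann. Inst. Fourier \textbf{68} (2018); arXiv:1308.2088.

\bibitem[BE18]{be}
N.~P. Byott and G.~G. Elder, \emph{Sufficient conditions for large Galois scaffolds},
J. Number Theory \textbf{182} (2018); arXiv:1308.2092.

\bibitem[Bon00]{bondarko}
M.~V. Bondarko, \emph{Local Leopoldt's problem for rings of integers in abelian
$p$-extensions of complete discrete valuation fields}, Doc. Math. \textbf{5} (2000),
657--693.

\bibitem[Chi89]{childs}
L.~N. Childs, \emph{On the Hopf Galois theory for separable field extensions}, Comm.
Algebra \textbf{17} (1989), 809--825.

\bibitem[Dal16]{dalawat}
C.~S. Dalawat, \emph{Wildly primitive extensions}, arXiv:1608.04183.

\bibitem[DCDM17]{dcdm}
I.~Del Corso, R.~Dvornicich and M.~Monge, \emph{On wild extensions of a $p$-adic
field}, J. Number Theory \textbf{174} (2017); arXiv:1601.05939.

\bibitem[Eld09]{elder09}
G.~G. Elder, \emph{Galois scaffolding in one-dimensional elementary abelian
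extensions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1193--1203.

\bibitem[Eld15]{elder}
G.~G. Elder, \emph{Ramified extensions of degree $p$ and their Hopf-Galois module
structure}, arXiv:1511.05503.

\bibitem[FV02]{fv}
I.~B. Fesenko and S.~V. Vostokov, \emph{Local fields and their extensions}, second
ed., American Mathematical Society, 2002.

\bibitem[GM24]{gil1}
D.~Gil-Mu\~noz, \emph{Hopf-Galois module structure of degree $p$ extensions of
$p$-adic fields}, arXiv:2410.10383.

\bibitem[GM26]{gil2}
D.~Gil-Mu\~noz, \emph{The module structure of ideals in degree $p$ extensions of
$p$-adic fields}, arXiv:2611.02301.

\bibitem[GP87]{greither}
C.~Greither and B.~Pareigis, \emph{Hopf Galois theory for separable field
extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem[GP12]{gp}
C.~Greve and S.~Pauli, \emph{Ramification polygons, splitting fields, and Galois
groups of Eisenstein polynomials}, Int. J. Number Theory \textbf{8} (2012).

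\bibitem[Kea18]{keating}
K.~Keating, \emph{Galois scaffolds and semistable extensions}, arXiv:1811.00630.

\bibitem[Kuh10]{kuhlmann}
F.-V. Kuhlmann, \emph{Additive polynomials and their role in the model theory of
valued fields}, arXiv:1003.5683.

\bibitem[MW56]{mw}
R.~E. MacKenzie and G.~Whaples, \emph{Artin-Schreier equations in characteristic
zero}, Amer. J. Math. \textbf{78} (1956), 473--485.

\bibitem[Ser79]{serre}
J.-P. Serre, \emph{Local fields}, Springer-Verlag, 1979.

\bibitem[ZI23]{zi}
I.~B. Zhukov and O.~Yu. Ivanova, \emph{Explicit constructions of extensions of
complete fields of characteristic $0$}, Chebyshevskii Sb. \textbf{24} (2023), no.~2,
179--196.

\end{thebibliography}
\end{document}
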